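# Finding long cycles in percolated graphs without expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Erdős–Rényi random graph, a cycle of linear length appears at the same threshold as the giant component. We prove that this holds for percolation on every sequence of graphs with bounded expected degrees, provided that the giant is essentially the only large component. No expansion, regularity or symmetry is assumed. The main ingredient is deterministic: a bounded-degree graph has a cycle of linear length whenever the size of its cuts tends to infinity, however slowly, with the size of their smaller side.

## 1. Introduction

Let $G$ be a graph on $n$ vertices, and let $G_p$ be the random subgraph which keeps each edge independently with probability $p$. A cycle of length $\Omega(n)$ can exist in $G_p$ only if there is a *giant* component, that is, one with $\Omega(n)$ vertices. This paper asks when the converse holds. Asymptotic statements refer to a sequence of graphs with $n\to\infty$, and *whp* means with probability tending to 1.

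For $G=K_n$ the two thresholds agree, by work of Ajtai, Komlós and Szemerédi [2]. For graphs of minimum degree $d$ and $p=(1+\varepsilon)/d$, Krivelevich and Sudakov [17] found paths of length $\Omega(d)$, and Krivelevich and Samotij [16] found cycles of that length. Collares, Diskin, Erde and Krivelevich [6] obtained longer paths from vertex expansion, and Hollom proved their conjecture on cycles.

**Theorem 1.1** (Hollom [13]). *Fix $d>1$ and $\varepsilon\ge\varepsilon_0(d)$. If $G$ has at least $k$ vertices and every $k$-set has at least $dk$ external neighbours, then $G_{(1+\varepsilon)/d}$ has a cycle of length $\Omega_\varepsilon(kd)$ with probability tending to 1 as $k\to\infty$.*

Such arguments produce a cycle about as long as a vertex boundary, which may be far smaller than the giant. For the hypercube, the folklore conjecture that supercritical percolation contains a linear cycle was settled only recently, by Anastos [3]. For the regular graphs shown by Diskin and Krivelevich [10] to have an Erdős–Rényi phase transition, Diskin, Kang, Krivelevich and Markbreit [9] found cycles of length $\Omega(n/(d\log d))$.

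Some hypothesis is needed. Take $\sqrt n$ disjoint cliques of order $\sqrt n$, choose one vertex from each, and join all the chosen vertices. For fixed $\lambda>1$ and $p=\lambda/\sqrt n$ there is whp a giant, but no cycle of $G$ is longer than $\sqrt n$. In this example, linearly many vertices lie in large components other than the giant. We show that excluding this behaviour is enough.

**Definition 1.2.** We call $G_p$ *local* if for every $\delta>0$ there is a constant $q$ such that whp at most $\delta n$ vertices lie in components of order at least $q$ other than the largest one.

This is a form of the condition by which van der Hofstad [12] characterised when the size of the giant is given by the local limit. Our main result is as follows.

**Theorem 1.3.** *Fix $0<a<b<1$, and suppose that $p\,\Delta(G)=O(1)$. If $G_{ap}$ whp has a component of order $\Omega(n)$ and $G_{bp}$ is local, then $G_p$ whp has a cycle of length $\Omega(n)$.*

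Thus, if the supercritical phase is local, giant components and linear cycles have the same threshold. Both hypotheses concern component sizes only, so known results on the giant now yield long cycles. For example, let $\gamma(\lambda)$ be the survival probability of a Poisson$(\lambda)$ branching process.

**Corollary 1.4.** *Let $G$ be $d$-regular with $d\to\infty$, and fix $1<\lambda_1<\lambda_2<\lambda$. If the largest component of $G_{\lambda_i/d}$ whp has $(\gamma(\lambda_i)+o(1))n$ vertices for $i=1,2$, then $G_{\lambda/d}$ whp has a cycle of length $\Omega(n)$.*

Write $\partial S$ for the set of edges leaving $S$, and fix a small $\varepsilon>0$. Suppose that $|\partial S|=\Omega(|S|)$ for $|S|\le n/2$, and that $|\partial S|\ge(1-\varepsilon/16)d|S|$ for $|S|\le\omega d$, where $\omega\to\infty$. By [9, Theorem 1], the hypothesis of the corollary holds with $\lambda_1=1+\varepsilon/4$ and $\lambda_2=1+\varepsilon/2$. Hence $G_{(1+\varepsilon)/d}$ whp has a linear cycle. This improves the bound $\Omega(n/(d\log d))$ of [9] to $\Omega(n)$ under weaker assumptions. It also covers the hypercube, although without the sharp dependence on $\varepsilon$ found in [3].

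We deduce Theorem 1.3 from a deterministic statement. The terminology is adapted from [7].

**Definition 1.5.** Let $f:\mathbb N_0\to\mathbb N$. A set $W$ of vertices of a graph is *$(f,K)$-unbreakable* if
$$\min\{|W\cap S|,\,|W\setminus S|\}\le f(j)\qquad\text{whenever } |\partial S|\le j\le K.$$

**Theorem 1.6.** *For all $\Delta$, $\alpha>0$ and $f$, there are $K$ and $c>0$ such that the following holds for large $n$. If an $n$-vertex graph $H$ of maximum degree at most $\Delta$ has an $(f,K)$-unbreakable set of at least $\alpha n$ vertices, then $H$ has a cycle of length at least $cn$.*

The closest earlier result is the criterion with which Ma and Zhao [19] found linear cycles in vertex-transitive graphs. They consider graphs in which, for every $S$, the components $X_1,X_2,\dots$ of $H-S$, in decreasing order of size, satisfy $\sum_{j\ge2}h(|X_j|)=O(|S|)$. They prove that $h(x)=x^{1/8}$ forces a linear cycle, with no bound on the degrees.

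For bounded degrees, this condition with any $h\to\infty$ makes $V(H)$ unbreakable, so Theorem 1.6 shows that every such $h$ suffices. No bounded $h$ does, since there are 3-connected cubic graphs with no linear cycle [4]. Allowing arbitrarily slow growth is essential for us, as percolation supplies no polynomial rate.

Section 2 collects the tools we need. Theorem 1.6 is proved in Section 3, and Theorem 1.3 and its corollary in Section 4. Section 5 discusses what remains open.

### 1.1 Proof outline

The argument of [19] merges cycles repeatedly, losing a little length at each scale. If cuts grow very slowly, such losses need not be summable. We instead do all the merging in one step.

The pieces we merge are subdivided ladders with a fixed number of *ports*. However outside paths pair up some of the ports, a ladder can close those paths into one cycle which uses a constant fraction of its vertices. So it suffices to find disjoint ladders covering $\Omega(n)$ vertices, and to join them by disjoint paths in a connected Eulerian pattern.

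We first reserve a sparse, well-connected backbone, and take a maximal family of ladders tied to it. If the family were small, the rest of the graph would contain a large wall, and an uncrossing argument would find one more ladder inside it. The backbone makes the ladders highly connected to each other, and this yields the Eulerian pattern.

For percolation, note that a cut of bounded size disappears with probability bounded below when $p$ is slightly reduced. If both sides were large, two large components would remain, and locality makes this rare. A differential inequality lets us first discard the edges at vertices of high degree.

## 2. Preliminary results

We write $N(S)$ for the external neighbourhood of $S$. A vertex set is *connected* if it induces a connected graph. Disjoint paths are vertex-disjoint.

### 2.1 Connectors, walls and partitions

Let $T$ be a set of vertices in a multigraph, called *terminals*. It is *$k$-edge-connected* if every cut separating two terminals has at least $k$ edges. A *$T$-path* joins two terminals and has no terminal in its interior. Viewing each path as an edge, a family of $T$-paths defines a multigraph on $T$. A *$T$-connector* is a family of edge-disjoint $T$-paths for which this multigraph is connected.

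**Theorem 2.1** (DeVos, McDonald and Pivotto [8]). *If $T$ is $(6k+6)$-edge-connected, then there are $k$ edge-disjoint $T$-connectors.*

A *separation* of a graph is a pair $(A,A')$ of sets covering its vertices with no edge between $A\setminus A'$ and $A'\setminus A$. Its *order* is $|A\cap A'|$. A nonempty vertex set $Q$ is *$t$-inseparable* if every separation of order less than $t$ has a side containing fewer than $|Q|/3$ vertices of $Q$.

These sides are the small sides of a tangle of order $t$, so the tangle form of the grid theorem gives the following. As usual, an $r$-wall is a subdivided hexagonal grid with $r$ rows and $r$ columns.

**Theorem 2.2** (Robertson, Seymour and Thomas [20]; see also [15, Section 14]). *For every $r$ there is $t\ge r$ with the following property. A graph with a $t$-inseparable set $Q$ contains an $r$-wall such that, for every separation $(A,A')$ of order less than $r$ with $|A\cap Q|<|Q|/3$, no row lies in $A\setminus A'$.*

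We also use two classical facts [21]. A $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees (Nash-Williams and Tutte), and the intersection of two matroid polytopes is integral (Edmonds). The next lemma is standard.

**Lemma 2.3.** *Let $H$ be connected with maximum degree at most $\Delta$, and let $U\subseteq V(H)$ with $|U|\ge m\ge1$. Then $V(H)$ can be partitioned into connected sets, each containing between $m$ and $2\Delta m$ vertices of $U$.*

*Proof.* In a rooted spanning tree, repeatedly cut off a minimal subtree of descendants containing at least $m$ vertices of $U$. It contains at most $\Delta m$ of them. Add any remainder to the last part. ∎

### 2.2 Ladders

A *$k$-ladder* consists of:

- two disjoint paths, the *rails*, running through $a_0,\dots,a_k$ and through $b_0,\dots,b_k$ in order;
- disjoint paths $R_0,\dots,R_k$, the *rungs*, where $R_i$ joins $a_i$ to $b_i$ and otherwise avoids the rails;
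- *ports* $x_1,\dots,x_k$, where $x_i$ lies on the first rail strictly between $a_{i-1}$ and $a_i$.

Its *handle* is the path from $x_1$ back to $a_0$, along $R_0$, and then along the second rail to $b_1$.

**Lemma 2.4.** *Let $L$ be a $k$-ladder. Let $\mathcal Q$ be a nonempty family of disjoint paths, each joining two ports and otherwise disjoint from $L$. Then $L\cup\bigcup\mathcal Q$ has a cycle containing the handle and every path of $\mathcal Q$.*

*Proof.* Call a port *used* if it is an end of a path of $\mathcal Q$. We grow a disjoint union $F$ of paths, starting from $R_0\cup\bigcup\mathcal Q$. After step $i$, the ends of $F$ will be the used ports $x_j$ with $j>i$, together with one or both of $a_i,b_i$, which we call *loose*. For $i\ge1$, no other vertex of $L$ on or beyond $R_i$ will be in $F$. Step $i$ has four cases.

1. If $x_i$ is unused, extend each loose end along its rail to $R_i$.
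2. If $x_i$ is used and there is one loose end, extend that end to $b_i$, first crossing $R_{i-1}$ if necessary. Extend $x_i$ to $a_i$.
3. If $x_i$ is used, there are two loose ends, and $a_{i-1},x_i$ lie on different paths of $F$, join them along the rail. Extend $b_{i-1}$ to $b_i$.
4. Otherwise $a_{i-1}$ and $x_i$ are the ends of one path, so $b_{i-1}$ lies on another. Add $R_{i-1}$, and extend $x_i$ to $a_i$.

No step creates a cycle. The first step falls under case 1 or 3, so it covers the handle. The number of ends is always even, so after step $k$ the graph $F$ is a single path from $a_k$ to $b_k$. Close it with $R_k$. ∎

**Observation 2.5.** *A $(2k+2)$-ladder $L$ contains a $k$-ladder whose ports are ports of $L$ and whose handle has at least $|V(L)|/(2k+4)$ vertices.*

Indeed, for $0\le i\le k+1$, use the rungs $R_i,R_{i+2},\dots,R_{i+k+1}$ and the ports $x_{i+2},\dots,x_{i+k+1}$. The resulting handle contains $R_i$ and both rails between $R_i$ and $R_{i+1}$. These $k+2$ handles and their mirror images cover $L$.

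### 2.3 Disjoint paths between terminals

Theorem 2.1 gives edge-disjoint paths, whereas we need internally disjoint ones. We get them by reducing the degrees of non-terminals to three. The induction on tight separators is in the spirit of Lau [18]; see [5] for related reductions.

**Lemma 2.6.** *Let $J$ be a graph with an independent set $T$ of at least two terminals, in which non-terminals have degree at most $\Delta$. Suppose that no set of fewer than $\kappa=72\Delta$ non-terminals separates two terminals. Then some family of internally disjoint $T$-paths defines a connected multigraph on $T$ with all degrees even.*

*Proof.* Consider the following moves, after each of which parallel edges are merged.

- **(M1)** Delete an edge between two non-terminals, or delete an isolated non-terminal.
- **(M2)** If a non-terminal has exactly one terminal neighbour and at most one other neighbour, *absorb* it by contracting it into that terminal.
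- **(M3)** Identify a set $S$ of at least two terminals into one terminal, provided that for every partition of $S$ into two nonempty parts, at least $\kappa/2$ non-terminals have neighbours in both.

The terminals remain independent. Call $Y$ a *region* if $Y$ contains a terminal and $N(Y)$ does not.

**Claim.** *Suppose that $X$ is a region with $|N(X)|=\kappa$, and that every region $Y\subseteq X$ has $|N(Y)|\ge\kappa$. Then some sequence of moves has the effect of contracting $X$ to one terminal.*

We induct on $|X|$ plus the number of edges meeting $X$. The case $|X|=1$ is trivial. Contracting a region inside $X$ preserves the hypothesis. So if a region $Y\subsetneq X$ has $|Y|\ge2$ and $|N(Y)|=\kappa$, we apply induction to $Y$ and then to what remains of $X$. Assume that there is no such region.

Suppose that a non-terminal $u\in X$ has a non-terminal neighbour $v$. If deleting $uv$ preserves the hypothesis, we use induction. Otherwise this deletion shrinks $N(Y)$ for some region $Y\subseteq X$ with $|N(Y)|=\kappa$. This region contains $u$ or $v$ as well as a terminal, so $Y=X$. Hence $v\in N(X)$, and $u$ is its only neighbour in $X$.

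We may assume this for every non-terminal neighbour of $u$. Passing from $X$ to the region $X\setminus\{u\}$ removes all these neighbours from the neighbourhood, and adds at most $u$. Therefore there is exactly one of them, $u\in N(X\setminus\{u\})$, and $|N(X\setminus\{u\})|=\kappa$. So $X\setminus\{u\}$ is a single terminal, and (M2) finishes this case.

Finally, suppose that no edge between non-terminals meets $X$. Let $S$ be the set of terminals in $X$. Given a partition of $S$ into nonempty sets $S_1,S_2$, let $Y_i$ consist of $S_i$ and the non-terminals of $X$ whose neighbours all lie in $S_i$. These are regions. If $S_1$ and $S_2$ have $g$ common neighbours, then
$$2\kappa\le|N(Y_1)|+|N(Y_2)|\le2g+|N(X)|=2g+\kappa .$$
So (M3) identifies $S$ if $|S|\ge2$. The rest of $X$ is then removed by (M1) and (M2), which proves the claim.

Now attach $\kappa$ new pendant non-terminals to one terminal, and apply the claim with $X$ the original vertex set. We obtain moves which identify all the terminals. At any time, a terminal $\tau$ represents a set $V_\tau$ of original vertices. Orient an original edge towards the terminal when it first becomes incident with one. No move deletes such an edge, so the following hold.

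- A non-terminal has at most one incoming edge.
- A non-terminal absorbed into $\tau$ has an outgoing edge, and all its outgoing edges end at vertices which were already in $V_\tau$.

At each move (M3), and for each current non-terminal $z$ with neighbours $\tau_1,\dots,\tau_e$ in $S$, create *links* $\tau_1\tau_2,\dots,\tau_{e-1}\tau_e$ *owned* by $z$. Represent the link $\tau_i\tau_{i+1}$ by two outgoing edges of $z$, into $V_{\tau_i}$ and $V_{\tau_{i+1}}$. Each link lowers the degree of $z$ by one, so $z$ owns at most $\Delta$ links in total. The links of one move form a $36\Delta$-edge-connected multigraph on $S$, which has $18\Delta$ edge-disjoint spanning trees.

Consider the matroid in which a set of links is independent if its part in each move is a union of 18 forests. It has $\Delta$ disjoint bases. The average of their indicator vectors also lies in the polytope of the partition matroid which allows one link per owner. By integrality, we can choose 18 edge-disjoint spanning trees for every move so that all chosen links have different owners.

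Form $J'\subseteq J$ as follows. Each non-terminal keeps the two edges of its chosen link if it has one, and otherwise keeps one outgoing edge if it has any. Non-terminals have degree at most 3 in $J'$.

We check that $T$ is 18-edge-connected in $J'$. Colour $T$ using both red and blue, and consider the first move which identifies terminals of different colours. At least 18 of its chosen links join the two colours. From each of their 36 edges, follow kept outgoing edges to an original terminal. Each such path stays in one set $V_\tau$ after its first vertex, so it ends in the correct colour.

The first vertices of these paths lie outside all the sets $V_\tau$, and incoming edges at non-terminals are unique. So the paths are edge-disjoint, and they form 18 edge-disjoint paths from red to blue.

By Theorem 2.1, $J'$ has two edge-disjoint $T$-connectors. Their paths are internally disjoint, because non-terminals have degree at most 3. Following Jaeger [14], keep all of the first connector, and correct the parities using a subgraph of a spanning tree of the second. ∎

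## 3. Proof of Theorem 1.6

We begin with the backbone. It is important that $K$ does not depend on $q$ here.

**Lemma 3.1.** *For all $\Delta$, $k$ and $\delta\in(0,1)$ there is $K$ such that for every $q$ there is $m$ with the following property. Let $H$ be connected, with at most $n$ vertices and maximum degree at most $\Delta$. Let $U\subseteq V(H)$ with $|U|\ge m$, and suppose that every cut with at most $K$ edges has at most $q$ vertices of $U$ on one side. Then there are:*

1. *a partition of $V(H)$ into connected sets, called cells, each containing at most $m$ vertices of $U$;*
2. *a set $B\subseteq V(H)$ with $|B\cap U|\le\delta n$;*
3. *a set $P\subseteq B$ with one vertex in each cell, such that every $S\subseteq B$ satisfies*
$$e(S,B\setminus S)\ge\min\{k,\,|P\cap S|,\,|P\setminus S|\}.\tag{3.1}$$

*Proof.* Put $g=\lceil2k\Delta/\delta\rceil$ and $K=6kg+6$. Put $m_1=2\Delta k(q+1)$, $m_2=\lceil4\Delta m_1/\delta\rceil$ and $m=2\Delta m_2$.

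We use Lemma 2.3 three times. First take cells with between $m_2$ and $m$ vertices of $U$. In the $i$th cell, take a connected set $A_i$ with between $m_1$ and $2\Delta m_1$ vertices of $U$. In $A_i$, take disjoint connected sets $A_{i,1},\dots,A_{i,k}$, each with more than $q$ vertices of $U$. Then $\sum_i|A_i\cap U|\le\delta n/2$. Let $P$ consist of one vertex from each $A_i$. If there is only one cell, $B=A_1$ suffices.

Otherwise fix $j\le k$, and contract every $A_{i,j}$ to a terminal. These terminals are $K$-edge-connected, so they have $kg$ edge-disjoint connectors. Keep the $k$ with fewest edges. Their edges have at most $\Delta n/g$ ends in $H$. Let $B$ consist of these ends, for all $j$, together with the sets $A_i$. Then $|B\cap U|\le\delta n$.

Suppose that $e(S,B\setminus S)<k$. For some $j$, no set $A_{i,j}$ contains an edge of this cut, so each lies on one side. The $k$ connectors force them all onto the same side, say outside $S$. Every vertex of $P\cap S$ then gives an edge of the cut inside its own $A_i$. This proves (3.1). ∎

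Now let $H$ be as in Theorem 1.6, with unbreakable set $W$, and assume that $\Delta\ge3$. For large $n$, the case $j=0$ of Definition 1.5 shows that one component contains all but $f(0)$ vertices of $W$. Passing to it and halving $\alpha$, we may assume that $H$ is connected, has at most $n$ vertices, and satisfies $|W|\ge\alpha n$.

Put $k=144\Delta^2$ and $\ell=2k+2$. Choose $r\ge2\ell+2$ so large that the first two rows of an $r$-wall, with the segments between them, contain $2\ell$ disjoint $\ell$-ladders. Their ports are the vertices at which columns leave the second row towards the third. We call the rest of such a column, including the port, a *leg*. The legs are disjoint, and each meets every *upper* row, meaning every row after the second.

Take $t\ge r$ from Theorem 2.2, and put
$$M=f(2\Delta(t+1))+1,\qquad \delta=\frac{\alpha}{20(M+t)}.$$
Let $K$ be the larger of $2\Delta(t+1)$ and the constant of Lemma 3.1.

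**Observation 3.2.** *Let $Y_1,\dots,Y_s$ be disjoint sets, each containing between $M$ and $|W|-M$ vertices of $W$. If $Z$ contains an end of every edge of every $\partial Y_i$, then $|Z|\ge(t+1)s$.*

This holds because $2\Delta(t+1)s\le\sum_i|\partial Y_i|\le2\Delta|Z|$.

For some $0\le\rho<\lceil1/\delta\rceil$, the set $U$ of vertices within distance $\rho$ of $W$ has $|N(U)|\le\delta n$. Suppose that $|\partial S|\le K$ and $|S\cap W|\le f(K)$. Every vertex of $S\cap U$ is within distance $\rho$ of $S\cap W$ or of an end of an edge of $\partial S$, so
$$|S\cap U|\le q:=(f(K)+2K)\Delta^{\lceil1/\delta\rceil}.$$
Thus Lemma 3.1 applies. Fix the resulting $m$, cells, $B$ and $P$.

Let $\mathcal L$ be a family of disjoint $\ell$-ladders in $H[U\setminus B]$, with total vertex set $V(\mathcal L)$. Call it *tied* if each ladder has $\ell$ disjoint paths from its ports to $P$ which meet $V(\mathcal L)$ only in their first vertices. We call these paths *ties*. Ties of different ladders may intersect. Most of the work lies in the next lemma.

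**Lemma 3.3.** *Some tied family covers at least $c_0n$ vertices, where $c_0=\delta/((t+1)m)$.*

*Proof.* Take a maximal tied family $\mathcal L$, possibly empty. Put $X_0=V(\mathcal L)$, and suppose that $|X_0|<c_0n$.

**Step 1: shortening the ties.** Call a cell *clean* if it avoids $X_0$. Fix a ladder, and stop each of its ties as soon as it has met $\ell$ clean cells, if that happens. Let $F$ be the union of the resulting paths and the at most $\ell^2$ clean cells which they meet.

A set of fewer than $\ell$ vertices misses one of these paths. If that path does not end in $P$, the set also misses one of its $\ell$ clean cells, which is connected and contains a vertex of $P$. By Menger's theorem, the ladder has ties inside $F$.

We may therefore assume that $X_0$ and all the ties lie in a union $C$ of at most $|X_0|+\ell^2|\mathcal L|\le(\ell+1)|X_0|$ cells. Put
$$X=U\cap(B\cup C),\qquad H'=H[U\setminus X].$$
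Then $|X|\le2\delta n$, and $H'$ avoids $B$, $X_0$ and all the ties.

**Step 2: discarding vertices cut off from $P$.** A *pocket* is a set $Y\subseteq V(H)\setminus(X_0\cup P)$ with $|N(Y)\setminus X_0|\le t$. A cell meeting a pocket $Y$ also meets $N(Y)$, since it contains a vertex of $P$. Hence $|Y\cap W|\le(t+|X_0|)m\le|W|-M$.

Take a maximal sequence of pockets $Y_1,\dots,Y_s$, each containing at least $M$ vertices of $W$ not in the earlier ones. The set $Z=X_0\cup\bigcup_iN(Y_i)$ has at most $|X_0|+ts$ vertices. It contains an end of every edge leaving any of the sets $Y_i\setminus\bigcup_{j<i}Y_j$. Observation 3.2 gives $s\le|X_0|$, so these pockets contain at most $m|Z|\le\delta n$ vertices of $W$.

Put $W'=W\setminus(X\cup\bigcup_iY_i)$. Then $|W'|\ge\alpha n/2$, and
$$\text{every pocket contains fewer than $M$ vertices of $W'$.}\tag{3.2}$$

**Step 3: finding a wall.** Partition $V(H')$ into as many parts as possible, say $s'$, subject to two conditions. Each part must contain at least $M$ vertices of $W'$, and some set $Z'$ of at most $ts'$ vertices must meet all edges between parts. The partition with one part is allowed.

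If $s'\ge2$, then Observation 3.2, applied to $Z'\cup X\cup N(U)$, gives $s'\le3\delta n$. This bound also holds when $s'=1$. So some part $Y$ has
$$|Q|\ge\frac{\alpha}{6\delta}\ge3(M+t),\qquad\text{where }Q=Y\cap W'.$$

The set $Q$ is $t$-inseparable in $H'$. Otherwise, take a separation $(A,A')$ of order less than $t$ with at least $M+t$ vertices of $Q$ on each side. We could then split $Y$ into $Y\cap A$ and $Y\setminus A$, and add $A\cap A'$ to $Z'$.

Take the wall in $H'$ given by Theorem 2.2, with its ladders $L_1,\dots,L_{2\ell}$.

**Step 4: tying a new ladder.** Let $H_i$ be obtained from $H-X_0$ by deleting the vertices of $L_i$ other than its ports. By maximality of $\mathcal L$, there are no $\ell$ disjoint paths in $H_i$ from these ports to $P$. So a set $Z_i$ of fewer than $\ell$ vertices separates them from $P$.

Let $D_i$ be the set of vertices reachable from $P\setminus Z_i$ in $H_i-Z_i$. In $H$ we have
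$$N(D_i)\subseteq X_0\cup Z_i\cup V(L_i).\tag{3.3}$$
Some leg of $L_i$ avoids $Z_i$, so every upper row avoiding $Z_i$ is disjoint from $D_i$. If another ladder $L_j$ avoids $Z_i$, then one of its legs joins it to such a row in $H_i-Z_i$. In that case $L_j$ is also disjoint from $D_i$.

Each $Z_i$ meets at most $\ell-1$ ladders, and $2\ell(\ell-1)<\binom{2\ell}{2}$. So there are $i\ne j$ such that $Z_i$ avoids $L_j$ and $Z_j$ avoids $L_i$. Put $Z^*=Z_i\cup Z_j$ and $D=D_i\cap D_j$.

We claim that $N(D)\subseteq X_0\cup Z^*$. Suppose that $v\in N(D)\setminus(X_0\cup Z^*)$, say with $v\notin D_i$. By (3.3), $v\in V(L_i)$, and so $v\notin D_j$. Applying (3.3) again gives $v\in V(L_j)$, which is impossible.

Since $P\subseteq D\cup Z^*$, the set $Y^*=V(H)\setminus(X_0\cup Z^*\cup D)$ is a pocket. It contains an upper row, as $|Z^*|<2\ell$. The sets
$$A=(Y^*\cup Z^*)\cap V(H'),\qquad A'=V(H')\setminus Y^*$$
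form a separation of $H'$ of order less than $r$, with a row in $A\setminus A'$. But (3.2) gives $|A\cap Q|<M+t\le|Q|/3$. This contradicts the choice of the wall. ∎

To finish the proof of Theorem 1.6, take the family from Lemma 3.3, with vertex set $X_0$. Replace each ladder by the $k$-ladder of Observation 2.5, keeping the corresponding $k$ ties. The handles have at least $c_0n/(2k+4)$ vertices in total. A single handle lies on a cycle of its ladder, so we may assume that there are at least two ladders.

Form $J$ from $H-X_0$ by adding one terminal for each ladder, adjacent to the second vertices of its $k$ ties. Suppose that a cut of $J$ with $j<k$ edges separates two terminals. At least $k-j$ ties of each are uncut, so both sides contain at least $k-j$ vertices of $P$. By (3.1), $j\ge k-j$.

Hence $j\ge k/2$, and no set of fewer than $k/(2\Delta)=72\Delta$ non-terminals separates two terminals. Lemma 2.6 now gives disjoint paths of $H$ between ports, with interiors avoiding $X_0$, which form a connected Eulerian multigraph on the ladders.

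Follow an Euler tour. At each visit to a ladder, add an auxiliary edge between the ports of arrival and departure. This gives a single cycle. Then, for one ladder at a time, delete its auxiliary edges and use Lemma 2.4 to close the remaining paths into a single cycle again. The final cycle lies in $H$ and contains every handle. ∎

## 4. Proof of Theorem 1.3

Give every edge an independent uniform label in $[0,1]$. For a graph $F$, let $F^s$ consist of its edges with label at most $s$. Given $\Delta$, let $[F]$ be obtained by deleting all edges at vertices of degree more than $\Delta$ in $F$. We write $A\leftrightarrow B$ if a path joins the sets $A$ and $B$.

Our first lemma says that a small increase in $s$ pays for this truncation. Its proof uses the method of Aizenman and Grimmett [1].

**Lemma 4.1.** *For all $D>0$ and $\eta\in(0,1)$ there is $\Delta$ with the following property. Let $\Gamma$ be a finite random graph whose edges appear independently with probabilities $p_e$. Suppose that the odds $o_e=p_e/(1-p_e)$ sum to at most $D$ at each vertex. Then, for every fixed graph $F$ on the same vertices, all sets $A,B$, and $0\le s\le1-\eta$,*
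$$\mathbb P\big(A\leftrightarrow B\text{ in }F\cup[\Gamma]^{s+\eta}\big)\ge\mathbb P\big(A\leftrightarrow B\text{ in }F\cup\Gamma^s\big).$$

*Proof.* Let $\sigma\in[0,1]$ and $z\in[0,1/8]$. Given $\Gamma$, kill each vertex $v$ independently with probability $\min\{1,z2^{\deg_\Gamma v}\}$. An edge of $\Gamma$ is *open* if its label is at most $\sigma$, and *active* if in addition both its ends are alive. Let $\theta(\sigma,z)$ be the probability that $F$ and the active edges together join $A$ to $B$.

An active edge is *critical* if closing it destroys this connection. Let $I$ be the expected number of critical edges. A vertex is *pivotal* if the connection holds when it is alive and fails when it is dead. Russo's formula, applied conditionally on $\Gamma$, gives the following for all but finitely many $z$:
$$\partial_\sigma\theta\ge I,\qquad-\partial_z\theta\le\sum_v\mathbb E\big[2^{\deg_\Gamma v}\,\mathbf 1_{\{v\text{ pivotal}\}}\big].\tag{4.1}$$

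Fix $v$. Let a configuration $\xi$ record $\Gamma$, which edges are open, and which vertices other than $v$ are alive. Suppose that $v$ is pivotal in $\xi$. Choose a minimal set of edges of $\Gamma$ at $v$ which suffices for the connection when $v$ is alive. It has one or two edges.

Delete the set $R$ of all other edges of $\Gamma$ at $v$, leave the remaining data unchanged, and call the result $\xi'$. Lowering a vertex's degree by one at most halves its probability of being dead, and does not lower its probability of being alive. So the configurations giving a particular pair $(\xi',R)$ have total probability at most $\mathbb P(\xi')\prod_{e\in R}2o_e$. Summing over $R$,
$$\sum_{\xi\mapsto\xi'}2^{\deg_\xi v}\,\mathbb P(\xi)\le4\,\mathbb P(\xi')\prod_{e\ni v}(1+4o_e)\le4e^{4D}\,\mathbb P(\xi').$$

Given $\xi'$, the vertex $v$ is alive with probability at least $1-4z\ge1/2$, and in that case it is incident with a critical edge. Each critical edge has two ends, so (4.1) yields $-\partial_z\theta\le16e^{4D}I$.

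The continuous function $z\mapsto\theta(s+16e^{4D}z,z)$ is therefore nondecreasing on $[0,z_0]$, where $z_0=\eta e^{-4D}/16$. Choose $\Delta$ with $z_02^\Delta\ge1$. At $z=z_0$ every active edge lies in $[\Gamma]^{s+\eta}$, and the lemma follows. ∎

We need a version for statements which hold whp. Suppose that there are $n$ vertices, and let $U$ be a set of them. Let $N$ and $N'$ count the vertices of $U$ not joined to $B$ in $F\cup\Gamma^s$ and in $F\cup[\Gamma]^{s+\eta}$, respectively.

Apply Lemma 4.1 with $A=\{u_1,\dots,u_j\}$ and sum over $U^j$. This gives $\mathbb E(N')^j\le\mathbb EN^j$. For constants $0<x<y$, Markov's inequality then gives
$$\mathbb P(N'>yn)\le(x/y)^j+y^{-j}\,\mathbb P(N>xn).$$
Letting $n$ and then $j$ tend to infinity, we obtain
$$N\le xn\text{ whp}\quad\Longrightarrow\quad N'\le yn\text{ whp}.\tag{4.2}$$
By averaging, (4.2) also holds when $F$, $U$, $B$ and the $p_e$ are random, provided that the assumptions of Lemma 4.1 hold conditionally on them.

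*Proof of Theorem 1.3.* Suppose that $G_{ap}$ whp has a component of order at least $\alpha n$, where $0<\alpha<1$. Put $b'=(1+b)/2$ and $\Gamma=G_{b'p}$. It suffices to find the cycle in $\Gamma$.

The odds in $\Gamma$ sum to at most a constant $D$ at each vertex. Put $s_0=a/b'$, $s_1=b/b'$ and $s_2=(1+s_1)/2$, so that $\Gamma^{s_0}\sim G_{ap}$ and $\Gamma^{s_1}\sim G_{bp}$. Take $\Delta$ from Lemma 4.1 with $\eta=\min\{s_1-s_0,\,s_2-s_1\}$.

Build a graph $H_0$ by going through the edges of $G$ in a fixed order. Examine an edge only if both its ends currently have degree less than $\Delta$ in $H_0$, and add it to $H_0$ if it lies in $\Gamma$. Then $[\Gamma]\subseteq H_0$. Conditionally on $H_0$, the graph $\Gamma_1=\Gamma-E(H_0)$ contains each unexamined edge independently with probability $b'p$. Set
$$H=H_0\cup[\Gamma_1].$$
This subgraph of $\Gamma$ has maximum degree at most $2\Delta$, and it does not depend on the labels.

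Let $U_q$ be the set of vertices in components of $H_0^{s_1}$ of order at least $q$, and let $U_*=U_{n^{1/3}}$.

**Step 1: whp $|U_*|\ge\alpha n/2$.** Let $B$ be an independent uniformly random set of $\lceil\sqrt n\rceil$ vertices. Whp it meets the giant of $\Gamma^{s_0}$. By (4.2), with $F$ empty and $U=V(G)$, whp at least $2\alpha n/3$ vertices are joined to $B$ in $[\Gamma]^{s_1}\subseteq H_0^{s_1}$. At most $|B|n^{1/3}=o(n)$ of them lie outside $U_*$.

**Step 2: for every $\delta>0$ there is $q$ such that whp at most $\delta n^2$ ordered pairs from $U_q$ lie in different components of $H^{s_2}$.** Choose $v$ uniformly from $U_*$, or arbitrarily if $U_*$ is empty. By Step 1 and locality, $v$ whp lies in the largest component of $\Gamma^{s_1}$. By locality again, for a suitable $q$, whp all but $\delta n/4$ vertices of $U_q$ are joined to $v$ in $\Gamma^{s_1}=H_0^{s_1}\cup\Gamma_1^{s_1}$.

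Condition on $H_0$, its labels and $v$. Apply (4.2) to $\Gamma_1$, with $F=H_0^{s_1}$, $U=U_q$ and $B=\{v\}$. Whp all but $\delta n/2$ vertices of $U_q$ are joined to $v$ in $H^{s_2}$, as required.

**Step 3: whp $H$ has a large unbreakable set.** For $j\ge0$, put
$$\beta=\alpha/5,\qquad\pi_j=\beta^2(1-s_2)^j,\qquad\delta_j=2^{-j-5}\beta^2\pi_j .$$
Let $q_j$ be given by Step 2 for $\delta_j$, and put $f(j)=1+2j(2\Delta)^{q_j+1}$. Take $K$ from Theorem 1.6 for the parameters $2\Delta$, $\beta/2$ and $f$.

Write $\mathbb P_\Gamma$ for probability over the labels with $\Gamma$ fixed, and define
$$\mu_j(u,v)=\mathbb P_\Gamma\big(u,v\in U_{q_j}\text{ and }u\not\leftrightarrow v\text{ in }H^{s_2}\big).$$
By Steps 1 and 2, whp $\Gamma$ satisfies
$$\sum_u\mathbb P_\Gamma(u\in U_*)\ge2\beta n,\qquad\sum_{u,v}\mu_j(u,v)\le2\delta_jn^2\quad(0\le j\le K).$$
Fix such a $\Gamma$. The set $W_0=\{u:\mathbb P_\Gamma(u\in U_*)\ge\beta\}$ has at least $\beta n$ vertices.

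Call $u$ *$j$-bad* if $\mu_j(u,v)\ge\pi_j$ for at least $\beta n/4$ vertices $v$. At most $2^{-j-2}\beta n$ vertices are $j$-bad. Deleting these from $W_0$ for all $j\le K$ leaves a set $W$ with $|W|\ge\beta n/2$.

Consider a set $S$ with $|\partial S|\le j\le K$ in $H$. By symmetry, assume that at least half of $W_0$ lies outside $S$. Let $R$ be the set of vertices within distance $q_j$ in $H$ of an end of an edge of $\partial S$. Then $|R|\le f(j)$.

Let $u\in(W_0\cap S)\setminus R$ and $v\in W_0\setminus(S\cup R)$. The three events
$$u\in U_{q_j},\qquad v\in U_{q_j},\qquad\text{all labels on }\partial S\text{ exceed }s_2$$
depend on disjoint sets of labels. As $U_*\subseteq U_{q_j}$ for large $n$, we get $\mu_j(u,v)\ge\pi_j$. There are at least $\beta n/4$ choices of $v$, so $u$ is $j$-bad.

Hence $W\cap S\subseteq R$, and $W$ is $(f,K)$-unbreakable. Theorem 1.6 gives a cycle of length $\Omega(n)$ in $H\subseteq\Gamma$. ∎

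*Proof of Corollary 1.4.* It suffices to show that $G_{\lambda_2/d}$ is local. Let $Z_q$ count its vertices in components of order at least $q$. The order of the component of a given vertex is dominated by the size of a branching process with offspring distribution $\mathrm{Bin}(d,\lambda_2/d)$. So for every $\delta>0$ there is $q$ with $\mathbb EZ_q\le(\gamma(\lambda_2)+\delta/2)n$ for large $n$.

Changing one edge changes $Z_q$ by at most $2q$, so the Efron–Stein inequality [11] gives $\operatorname{Var}Z_q=O(n)$. Subtracting the largest component leaves whp at most $\delta n$ vertices. ∎

## 5. Concluding remarks

We have shown that, in the supercritical phase, a local giant forces a linear cycle after an arbitrarily small relative increase in $p$. The proof never uses that edges have equal probabilities. Theorem 1.3 therefore holds for every random graph with independent edges and uniformly bounded expected degrees, with all the probabilities scaled by $a$ and by $b$.

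Locality cannot be dropped, as the example in the introduction shows, but it is not necessary for a linear cycle. In that example the giant has no large 2-connected subgraph. We expect this to be the exact obstruction, but have not been able to prove it.

**Conjecture 5.1.** *Fix $0<a<1$, and suppose that $p\,\Delta(G)=O(1)$. If $G_{ap}$ whp has a 2-connected subgraph of order $\Omega(n)$, then $G_p$ whp has a cycle of length $\Omega(n)$.*

Large pieces attached through two edges behave like heavy edges, so a proof seems to need a weighted form of Theorem 1.6. The counting in Lemma 3.3 does not provide one.
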